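\documentclass{amsart}
\usepackage{amsfonts,amssymb,latexsym,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thW}{Theorem W}
\newtheorem*{thKL}{Theorem KL}
\newtheorem*{thBCM}{Theorem BCM}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}

\begin{document}
\title{Recognizing residually torsion-free nilpotent one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the residually torsion-free nilpotent groups among the one-relator groups whose two-generator subgroups are free. They are the groups with a torsion-free nilpotent quotient in which no proper subword of the relator dies and over which the Alexander module is torsion-free. We deduce a characterization of all parafree one-relator groups, and we give an algorithm which decides whether a one-relator group is parafree. More generally, we show that residual torsion-free nilpotence is decidable whenever the relator lies outside the commutator subgroup, or has non-singular quadratic part in at least four generators.
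\end{abstract}
\maketitle

\section{Introduction}

A group is residually torsion-free nilpotent if each of its non-trivial elements survives in some torsion-free nilpotent quotient. Magnus \cite{Magnus} showed that free groups have this property. A single relation may preserve it, as in the orientable surface groups, or destroy it, as in the group of the trefoil knot. Baumslag and Mikhailov \cite{BM} established it for the Hydra groups and for several other families defined by basic commutators.

Behind their work lies the problem of telling from an arbitrary relator which of the two happens. Linton raises this problem in \cite{LintonRS}. For residual nilpotence it is Problem 2.7.5 of the survey \cite{LNB}, where the parafree case is singled out. Here we solve it for the one-relator groups whose two-generator subgroups are free. We show that the property is equivalent to a checkable condition on a single nilpotent quotient. We also settle the parafree case for all one-relator groups, by a criterion and by an algorithm. The general problem remains open for groups with a non-free two-generator subgroup.

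\subsection*{Some history}
A group is \emph{parafree} if it is residually nilpotent and has the same lower central quotients $G/\gamma_c(G)$ as a free group. Baumslag \cite{B67} introduced these groups and found one-relator examples which are not free. Work of Baumslag and Azarov \cite{Az} determines the cyclically pinched parafree groups. Jaikin-Zapirain and Morales \cite{JM} extended it to graphs of groups with cyclic edge groups. A general one-relator group has no such splitting.

Three sufficient conditions for residual torsion-free nilpotence are close to ours. Proposition 1 of \cite{BM} applies, in particular, to a group $G$ with a free normal subgroup $L$ such that $G/L$ is torsion-free nilpotent and $G/[L,L]$ is nilpotent. Baumslag \cite[Theorem 6]{Musings} takes $G/L$ infinite cyclic and asks only that $G/[L,L]$ be residually torsion-free nilpotent. Jaikin-Zapirain \cite{JQ} embeds groups in free pro-$p$ groups by showing that a kernel is free and that a module is torsion-free; see also \cite{JM}. His module is defined over the image of the group in its completion, which is not known in advance. The sufficiency of our criterion is a variation on these arguments. Our main contributions are its necessity and the algorithm.

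For the rational derived series the corresponding problem was solved by Linton \cite{LintonRS}. We use one of his tools, together with recent structure theorems of Louder and Wilton \cite{LW}, Kielak and Linton \cite{KL} and Linton \cite{LintonQC}.

\section{The main results}

\subsection{The criterion}
Let $F$ be the free group on $x_1,\dots,x_n$, where $n\ge2$. Let $w$ be a non-empty cyclically reduced word and let
$$G=\langle x_1,\dots,x_n\mid w=1\rangle .$$
We write $\partial w=(\partial w/\partial x_1,\dots,\partial w/\partial x_n)$ for the row of Fox derivatives, and $Q_c$ for the largest torsion-free nilpotent quotient of $G$ of class at most $c$. A module $M$ over a domain is \emph{torsion-free} if $am=0$ implies $a=0$ or $m=0$.

\begin{definition}
A torsion-free nilpotent quotient $Q$ of $G$ is a \emph{witness} if
\begin{enumerate}
\item[(W1)] no proper non-empty subword of $w$ is trivial in $Q$, and
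\item[(W2)] the $\Z Q$-module $(\Z Q)^n/\Z Q\,\partial w$ is torsion-free.
\end{enumerate}
\end{definition}

For abelian $Q$ and $\partial w\ne0$, condition (W2) says that the Fox derivatives have no common factor.

\begin{theorem}\label{main}
\begin{enumerate}
\item If $G$ has a witness, then $G$ is residually torsion-free nilpotent.
\item Suppose that every two-generator subgroup of $G$ is free. If $G$ is residually torsion-free nilpotent, then $Q_c$ is a witness for all sufficiently large $c$.
\end{enumerate}
\end{theorem}

The hypothesis in (2) says that the presentation has negative immersions \cite{LW}. It can be tested algorithmically \cite{LW,Puder}, and it holds for almost all relators when $n\ge3$ \cite{AO}. It cannot be omitted (Example \ref{hydra}).

Suppose that $w\in\gamma_k(F)$ represents a non-zero element of $\gamma_k(F)/\gamma_{k+1}(F)$ which is not a proper multiple. Then the lower central factors of $G$ are torsion-free, by Labute's theorem \cite{Lab70}. For such relators Theorem \ref{main} characterizes residual nilpotence as well.

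\subsection{An algorithm}
Call $w$ \emph{non-degenerate} if either $w\notin[F,F]$, or $n\ge4$ and
$$w\equiv\prod_{i<j}[x_i,x_j]^{a_{ij}} \pmod{\gamma_3(F)},$$
where the skew-symmetric matrix $(a_{ij})$ is non-singular. The next theorem makes no assumption on subgroups.

\begin{theorem}\label{alg}
If $w$ is non-degenerate, then $G$ is residually torsion-free nilpotent if and only if it has a witness. There is an algorithm which, given a non-degenerate $w$, decides whether this is the case.
\end{theorem}

\subsection{Parafree groups}

\begin{theorem}\label{para}
The group $G$ is parafree if and only if the exponent sums of $x_1,\dots,x_n$ in $w$ have greatest common divisor $1$ and $G$ has a witness. There is an algorithm which decides whether a given one-relator presentation defines a parafree group.
\end{theorem}

\section{The plan of this paper}
Section 4 fixes notation and records the theorems that we quote. Section 5 proves that a witness suffices. Sections 6 and 7 prove that a witness exists: we first obtain torsion-freeness over a division ring, and then carry it to a nilpotent quotient. Section 8 describes the largest residually torsion-free nilpotent quotient of $G$ for non-degenerate $w$. This gives a finite proof of failure whenever the property fails. Theorems \ref{alg} and \ref{para} are proved in Section 9, and Section 10 contains examples.

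\section{Notation and some known theorems}

\subsection{Notation}
For a finitely generated group $G$, let $G_c$ consist of the elements with a non-zero power in $\gamma_{c+1}(G)$. Put $Q_c=G/G_c$ and $N=\bigcap_c G_c$. So $G$ is residually torsion-free nilpotent exactly when $N=1$.

Modules are left modules, except that homology takes its coefficients in right modules. Let $I_G$ be the augmentation ideal of $\Z G$. For a quotient $Q=G/L$ put $M_Q=\Z Q\otimes_{\Z G}I_G$. There is an exact sequence
\begin{equation}\label{crowell}
0\longrightarrow L/[L,L]\longrightarrow M_Q\longrightarrow I_Q\longrightarrow0,
\end{equation}
in which $g\in L$ is sent to $1\otimes(g-1)$. For our one-relator group, $M_Q=(\Z Q)^n/\Z Q\,\partial w$.

If $Q$ is torsion-free nilpotent, then $\Z Q$ is a Noetherian domain. By \eqref{crowell}, $M_Q$ is then torsion-free if and only if $L/[L,L]$ is. Recall that a finitely generated torsion-free module over a two-sided Noetherian domain embeds in a free module of finite rank.

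\subsection{Division rings}
Let $G$ be finitely generated and residually torsion-free nilpotent. The division closure $\D(G)$ of $\Q G$ in the algebra of operators affiliated with the group von Neumann algebra is a division ring. For $K\le G$, the division subring generated by $\Q K$ is $\D(K)$. The following facts come from the work of Linnell \cite{Linnell} and Schick \cite{Schick}; see also \cite{JH,Kielak}. Let $K\le K'\le G$.
\begin{enumerate}
\item[(D1)] The multiplication map $\D(K)\otimes_{\Q K}\Q K'\to\D(K')$ is injective. We denote its image by $\D(K)K'$. The map is bijective if $K$ is normal of finite index in $K'$.
\item[(D2)] If $K$ is normal in $K'$ and $K'/K$ is poly-$\Z$, then $\D(K)K'$ is an iterated skew Laurent polynomial ring over $\D(K)$. It is a Noetherian domain, with Ore ring of fractions $\D(K')$.
\item[(D3)] A matrix over $\Q G$ has the same rank over $\D(G)$ as its image has over $\D(Q_c)$, for all sufficiently large $c$.
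\end{enumerate}

Put $V(K)=H_1(K;\D(K))$. Inclusion induces a $\D(K)$-linear map $V(K)\to V(K')$. By Shapiro's lemma it is bijective when $K$ is normal of finite index in $K'$. In the situation of (D2), with $R=\D(K)K'$, Shapiro's lemma and the flatness of Ore localization give
\begin{equation}\label{ore}
H_i(K;\D(K))=H_i(K';R),\qquad H_i(K';\D(K'))=\D(K')\otimes_R H_i(K';R).
\end{equation}
In particular, the kernel of $V(K)\to V(K')$ is the $R$-torsion submodule of $V(K)$.

\subsection{Theorems on one-relator groups}
The first part of the next theorem is due to Weinbaum \cite{We}. The second is a special case of \cite[Theorem 3.2]{LintonRS}. (Its hypothesis prevents $w$ from being a proper power, and it is trivial if $w$ is a single letter.)

\begin{thW}
No proper non-empty subword of $w$ is trivial in $G$. If the same holds in a locally indicable quotient $G/L$, then $L$ is free.
\end{thW}

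The following combines results of \cite{LW}, \cite{KL} and \cite[Theorem 1.4]{LintonQC}.

\begin{thKL}
Suppose that every two-generator subgroup of the one-relator group $G$ is free. Then $G$ is hyperbolic and all its finitely generated subgroups are quasiconvex. Moreover, $G$ has a normal subgroup of finite index of the form $\Phi\rtimes\Z$, where $\Phi$ is free, possibly of infinite rank.
\end{thKL}

We also need the following consequence of \cite[Lemma 1.2]{GMRS}. If $A$ is a quasiconvex subgroup of a hyperbolic group, then the elements $g$ with $A\cap gAg^{-1}$ infinite lie in finitely many double cosets $AgA$.

\subsection{Computing with modules}
The next theorem is due to Baumslag, Cannonito and Miller \cite{BCM}; see also \cite{BCRS}.

\begin{thBCM}
Given a polycyclic presentation of a group $Q$ and a matrix $U$ over $\Z Q$, one can compute generators for the module of rows $y$ with $yU=0$. One can also decide whether a given row is a linear combination of the rows of $U$.
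\end{thBCM}

\section{The proof of the first part of Theorem \ref{main}}

In this section $G$ may be any finitely generated group.

\begin{lemma}\label{torsion}
Let $g\in N$ and let $Q$ be a torsion-free nilpotent quotient of $G$. Then $1\otimes(g-1)$ is a torsion element of $M_Q$.
\end{lemma}

\begin{proof}
Put $m=1\otimes(g-1)$. For each $j$, some power $g^e$ with $e\ge1$ lies in $\gamma_{j+1}(G)$, and so $g^e-1\in I_G^{j+1}$. Since $g$ is trivial in $Q$, we get
$$em=1\otimes(g^e-1)\in I_Q^{j}M_Q .$$
By a theorem of Jennings \cite{Jen}, the powers of the augmentation ideal of $\Q Q$ intersect in zero. So every homomorphism $M_Q\to\Z Q$ kills $m$. The quotient of $M_Q$ by its torsion submodule embeds in a free module, and the lemma follows.
\end{proof}

\begin{lemma}\label{deeper}
Let $L'\le L$ be normal subgroups of $G$ with torsion-free nilpotent quotients. If $L$ is free and $M_{G/L}$ is torsion-free, then $M_{G/L'}$ is torsion-free.
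\end{lemma}

\begin{proof}
There is a chain of normal subgroups of $G$ from $L'$ to $L$ whose factors are central and infinite cyclic, and whose quotients in $G$ are torsion-free. So we may assume that $L/L'=\langle z\rangle$ is infinite cyclic and central in $G/L'$.

Since $L$ is free, $I_G$ is a projective $\Z L$-module. Hence $M=M_{G/L'}=\Z\otimes_{\Z L'}I_G$ is projective over $\Z[z^{\pm1}]$. Also $M/(z-1)M=M_{G/L}$.

Suppose that $am=0$, where $a\in\Z[G/L']$ and $m\in M$ are non-zero. Write $a=(z-1)^ia_0$ and $m=(z-1)^jm_0$, where $a_0$ and $m_0$ are not divisible by $z-1$. The central element $z-1$ acts injectively on $M$, so $a_0m_0=0$. Reduction modulo $z-1$ now contradicts the hypothesis.
\end{proof}

\begin{proposition}\label{suff}
Suppose that $G$ has a free normal subgroup $L$ such that $Q=G/L$ is torsion-free nilpotent and $L/[L,L]$ is a torsion-free $\Z Q$-module. Then $G$ is residually torsion-free nilpotent.
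\end{proposition}

\begin{proof}
Let $g\in N$. For large $c$ we have $G_c\le L$, and Lemmas \ref{torsion} and \ref{deeper} give $g\in[G_c,G_c]$. By \eqref{crowell} applied to $L$, this means that the Fox derivatives of $g$ with respect to a basis of $L$ vanish in $\Z[L/G_c]$. These derivatives have finite support and $\bigcap G_c=N$, so they vanish in $\Z[L/N]$. Hence $g\in[N,N]$. Thus $N$ is a perfect free group, and $N=1$.
\end{proof}

If $Q=G/L$ is a witness for a one-relator group, then $L$ is free by (W1) and Theorem W. So (W2) and Proposition \ref{suff} give the first part of Theorem \ref{main}.

\section{Torsion-freeness over a division ring}

In this section and the next, $G$ is a residually torsion-free nilpotent one-relator group whose two-generator subgroups are free.

\begin{lemma}\label{freecase}
Let $A\le\Phi\le G$, with $\Phi$ free.
\begin{enumerate}
\item The map $V(A)\to V(\Phi)$ is injective.
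\item Let $B$ be a free factor of $\Phi$. If the image of a non-zero $v\in V(A)$ lies in $H_1(B;\D(\Phi))$, then $B\cap g^{-1}Ag\ne1$ for some $g\in\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (D1), the submodule $E=\D(A)\Phi$ of $\D(\Phi)$ is induced from $\D(A)$. So $V(A)=H_1(\Phi;E)$. The homology of $\Phi$ is computed from a wedge of circles, so $H_1(\Phi;E)$ is just the group of $1$-cycles with coefficients in $E$. This proves (1).

For (2), take a basis of $\Phi$ which extends a basis of $B$. The cycle $v$ has coefficients in $E$ and is supported on the basis of $B$. Hence $H_1(B;E)\ne0$. By Mackey's formula, the $B$-module $E$ is a direct sum of modules induced from subgroups $B\cap g^{-1}Ag$. If all these subgroups were trivial, $E$ would be free over $\Q B$ and $H_1(B;E)$ would vanish.
\end{proof}

\begin{proposition}\label{inj}
For every subgroup $L$ of $G$, the map $V(L)\to V(G)$ is injective.
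\end{proposition}

\begin{proof}
Let $G'=\Phi\rtimes\langle t\rangle$ be the subgroup provided by Theorem KL. Since $V(G')=V(G)$ and $V(L\cap G')=V(L)$, we may assume that $L\le G'$ and replace $V(G)$ by $V(G')$.

We first show that $V(\Phi)\to V(G')$ is injective. Otherwise, by \eqref{ore}, some non-zero $v\in V(\Phi)$ is a torsion element over $S=\D(\Phi)[t^{\pm1}]$. Then $W=Sv$ has finite dimension over $\D(\Phi)$, and $tW=W$.

A basis of $W$ which contains $v$ involves only finitely many generators of $\Phi$, both in the supports of its cycles and in their coefficients. So there is a finitely generated free factor $A$ of $\Phi$ such that
$$v\in V(A),\qquad W\subseteq H_1(A;\D(\Phi)).$$
The action of $t$ on $V(\Phi)$ is induced by conjugation. Therefore, for every integer $j$,
$$v\in W=t^jW\subseteq H_1(t^jAt^{-j};\D(\Phi)).$$
By Lemma \ref{freecase}(2) there is $g_j\in\Phi$ such that
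$$A\cap (g_jt^j)A(g_jt^j)^{-1}\ne1 .$$
These intersections are infinite. The elements $g_jt^j$ lie in distinct double cosets of $A$, because they have distinct images in $G'/\Phi$. This contradicts the quasiconvexity of $A$.

Now put $L_0=L\cap\Phi$. By Lemma \ref{freecase}(1) and what we have just shown, $V(L_0)\to V(G')$ is injective. If $L\ne L_0$, then $L/L_0$ is infinite cyclic. By \eqref{ore}, every element $v$ of $V(L)$ has a multiple $av$, with $0\ne a\in\D(L)$, which comes from $V(L_0)$. If $v$ dies in $V(G')$, then so does $av$. Hence $av=0$ and $v=0$.
\end{proof}

\section{The proof of the second part of Theorem \ref{main}}

By Theorem W there is $c_0$ such that $Q_{c}$ satisfies (W1) for all $c\geq c_0$. By the same theorem $L=G_{c_0}$ is free. For $c\ge c_0$ put
$$R=\D(L)G,\qquad R_c=\D(L/G_c)Q_c\subseteq\D(Q_c).$$
All these rings are crossed products of a division ring with the same group $G/L$.

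Fix a non-principal ultrafilter $\omega$ on the integers $c\ge c_0$. The words ``almost all'' will refer to $\omega$. A division ring generated by $\Q G$ is determined by the ranks of the matrices over $\Q G$ \cite[Chapter 4]{Cohn}. So by (D3) the natural map $\Q G\to\prod_\omega\D(Q_c)$ extends to $\D(G)$. It sends $\D(L)$ into $\prod_\omega\D(L/G_c)$, and hence $R$ into $\prod_\omega R_c$.

\subsection{A flatness lemma}
The next lemma is the analogue for these rings of a theorem of van den Dries and Schmidt \cite{DS} on commutative polynomial rings.

\begin{lemma}\label{flat}
The ring $\prod_\omega R_c$ is flat as a right $R$-module. Equivalently, let $U$ be a matrix over $R$, and take finitely many rows which generate the solutions of $yU=0$ over $R$. Then their components generate the solutions of the corresponding system over $R_c$, for almost all $c$.
\end{lemma}

\begin{proof}
The two statements are equivalent by \L o\'s's theorem and the equational criterion for flatness. For a given $U$, the second says that $\operatorname{Tor}_1^R(\prod_\omega R_c,\operatorname{coker}U)=0$. So it depends only on the module generated by the rows of $U$.

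We use induction along a series from $L$ to $G$ with infinite cyclic factors. Over the division ring $\D(L)$ every module is flat. So assume the result for rings $R'$ and $R'_c$, and consider the next rings $R'[t^{\pm1}]$ and $R'_c[t^{\pm1}]$. Equations and solutions may be multiplied by powers of $t$. It therefore suffices to treat the skew polynomial rings $P=R'[t]$ and $P_c=R'_c[t]$.

Since $P$ is Noetherian, a submodule of $P^s$ has generators
$$u_i=t^{d_i}a_i+\text{terms of lower degree}\qquad(1\le i\le m,\ a_i\in (R')^s)$$
whose leading terms generate the leading terms of all its elements. Give a row $y=(y_i)$ the degree $d=\max(\deg y_i+d_i)$. Write $y_i=t^db_it^{-d_i}+\text{lower terms}$, where $b_i=0$ if $d_i>d$, and call $(b_i)$ the leading row of $y$. If $\sum y_iu_i=0$, then
\begin{equation}\label{lead}
\sum_{d_i\le d}b_ia_i=0 .
\end{equation}
By the choice of the $u_i$, every non-zero solution of \eqref{lead} over $R'$ is the leading row of a solution of $\sum y_iu_i=0$ of degree $d$ over $P$.

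For each $d\le d^*=\max d_i$, choose finitely many solutions of degree $d$ over $P$ whose leading rows generate the solutions of \eqref{lead} over $R'$. For almost all $c$, their components are solutions over $P_c$. By the inductive hypothesis, for almost all $c$ their leading rows also generate the solutions of \eqref{lead} over $R'_c$.

Fix such a $c$, and let $y$ be a solution of degree $d$ over $P_c$. The system \eqref{lead} is the same for $d$ as for $d'=\min(d,d^*)$. So we can lower the degree of $y$ by subtracting a combination of the chosen solutions of degree $d'$, with coefficients in $t^dR'_ct^{-d'}$. By induction on the degree, the chosen solutions generate all solutions over $P_c$.
\end{proof}

\subsection{Completion of the proof}
By Proposition \ref{inj} and \eqref{ore}, the $R$-module $V(L)=H_1(G;R)$ is torsion-free. It is the kernel of the boundary map $R^n/R\,\partial w\to R$. So $R^n/R\,\partial w$ is torsion-free, and it embeds in some $R^s$. In other words, there is a matrix $U$ over $R$ such that $\partial w$ generates the solutions of $yU=0$.

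By Lemma \ref{flat} there is a $c\ge c_0$ for which $R_c^n/R_c\,\partial w$ embeds in $R_c^s$. Hence $H_1(G;R_c)$ is torsion-free over $R_c$. Since $L$ is free, the natural $\Z Q_c$-linear map
$$G_c/[G_c,G_c]=H_1(L;\Z[L/G_c])\longrightarrow H_1(L;\D(L/G_c))=H_1(G;R_c)$$
is injective. So $G_c/[G_c,G_c]$ is torsion-free over $\Z Q_c$, which is (W2). By Lemma \ref{deeper}, (W2) then holds for all larger $c$. This proves Theorem \ref{main}. \qed

\section{Non-degenerate relators}

In this section $w$ is non-degenerate and $\Lambda=G/N$. Our aim is the following.

\begin{proposition}\label{fp}
The group $\Lambda$ is finitely presented, and $N/[N,G]$ is finite.
\end{proposition}

We shall show that $\Lambda$ is virtually free-by-cyclic. The use of a character of a subgroup of finite index is modelled on Kielak's virtual fibring theorem \cite{Kielak} and its extensions in \cite{Fisher,FK}. Those extensions assume a bound on the cohomological dimension, which we do not have for $\Lambda$. So we argue directly in the Cayley graph.

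\subsection{The pro-$p$ completion}
If $w\notin[F,F]$, choose an odd prime $p$ which does not divide one of the exponent sums of $w$. The pro-$p$ completion $\widehat G$ is then free pro-$p$ of rank $n-1$. In the other case choose an odd prime $p$ which does not divide $\det(a_{ij})$. Then $\widehat G$ is a Demushkin group with torsion-free abelianization. By the classification \cite{Lab67}, it is the pro-$p$ completion of the orientable surface group of genus $n/2\ge2$. In both cases the following facts are standard; see \cite[Chapter I, \S4]{Serre} and \cite{Lab70}.
\begin{enumerate}
\item[(P1)] The lower central factors of $\widehat G$, and the abelianizations of its open subgroups, are torsion-free.
\item[(P2)] A finitely generated closed subgroup which is not procyclic is either free pro-$p$ of rank at least $2$, or a pro-$p$ surface group of genus at least $2$. So the number of generators of its open subgroups tends to infinity with the index.
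\end{enumerate}

Finitely generated torsion-free nilpotent groups are residually finite $p$-groups \cite{Gru}. Together with (P1), this shows that the kernel of $G\to\widehat G$ is $N$. So $\Lambda\le\widehat G$, and $\widehat G$ is also the pro-$p$ completion of $\Lambda$.

Let $U_0=\widehat G$ and let $U_{i+1}$ be the Frattini subgroup of $U_i$. Put $\Lambda_i=\Lambda\cap U_i$. Then $U_i$ is the pro-$p$ completion of $\Lambda_i$. Let $\Delta_i$ be the kernel of $\Lambda_i\to U_i^{\mathrm{ab}}$. It is normal in $\Lambda$ and contained in $\Lambda_{i+1}$, and $\Lambda_i/\Delta_i$ is free abelian of finite rank.

The next lemma is a version of Baumslag's theorem \cite{B67} on parafree groups.

\begin{lemma}\label{twofree}
Every two-generator subgroup of $\Lambda$ is free.
\end{lemma}

\begin{proof}
Let $C\ne1$ be the closure of $\langle a,b\rangle$. If $C$ is not procyclic, then by (P2) it is free pro-$p$ with basis $a,b$, and $\langle a,b\rangle$ is free. Otherwise take the largest $i$ with $C\le U_i$. Then $C$ embeds in $U_i^{\mathrm{ab}}=\Z_p\otimes\Lambda_i/\Delta_i$. The images of $a$ and $b$ are dependent over $\Z_p$, and hence over $\Z$. So $\langle a,b\rangle$ is cyclic.
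\end{proof}

\subsection{Heights}
Let $\Gamma$ be the Cayley graph of $\Lambda$. It has an edge $(y,x_i)$ from $y$ to $yx_i$ for each $y\in\Lambda$ and each $i$. It is not a tree, so we may fix an embedded cycle $\rho$ in it. We identify cycles with the corresponding $1$-chains in $(\Z\Lambda)^n$.

By Lemma \ref{torsion}, every cycle of $\Gamma$ becomes a multiple of $\partial w$ over each $\D(Q_c)$. So by (D3) any two cycles are dependent over $\D(\Lambda)$. Thus
\begin{equation}\label{rankone}
\text{every cycle of $\Gamma$ lies in $\D(\Lambda)\rho$},\qquad \dim_{\D(\Lambda)}V(\Lambda)=n-2 .
\end{equation}

\begin{lemma}\label{heights}
There are an index $m$, a non-zero homomorphism $\psi:\Lambda_m\to\Z$ with kernel $K$, and an integer-valued height function $h$ on the edges of $\Gamma$, with the following properties.
\begin{enumerate}
\item $h(ue)=\psi(u)+h(e)$ for all $u\in\Lambda_m$.
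\item Edges of equal height lie in the same $K$-orbit.
\item Each translate $g\rho$ has a unique highest edge $e^+(g)$ and a unique lowest edge $e^-(g)$, and the maps $g\mapsto e^+(g)$ and $g\mapsto e^-(g)$ are injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the finite set of elements $y^{-1}y'$, where $y$ and $y'$ are distinct vertices of $\rho$. For $d\in D$ let $i(d)$ be the least $i$ with $d\notin\Delta_i$; then $d\in\Lambda_{i(d)}$. Choose $m$ at least as large as every $i(d)$.

For $j\le m$ choose a homomorphism $\alpha_j:\Lambda_j\to\mathbb R$ with kernel $\Delta_j$. Choose also a function $h_j:\Lambda\to\mathbb R$ such that $h_j(uy)=\alpha_j(u)+h_j(y)$ for $u\in\Lambda_j$. We have $yd^{\pm1}=(ydy^{-1})^{\pm1}y$, and the subgroups $\Lambda_j$ and $\Delta_j$ are normal. So the differences $h_j(yd^{\pm1})-h_j(y)$ vanish for $j<i(d)$, and for $j=i(d)$ they are $\pm\alpha_j(ydy^{-1})\ne0$. For every $j\le m$ they depend only on $d$ and the coset $\Lambda_my$.

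Put $h(y,x)=\sum_{j\le m}\varepsilon^jh_j(y)$ and $\psi=\sum_{j\le m}\varepsilon^j\alpha_j|_{\Lambda_m}$. Then (1) holds. If $\varepsilon>0$ is small, then for all edges $(y,x)$ and all $d\in D$,
\begin{equation}\label{lio}
\bigl(h(yd,x)-h(y,x)\bigr)\bigl(h(yd^{-1},x)-h(y,x)\bigr)<0 .
\end{equation}
This is a finite set of strict inequalities in $\psi$ and the values of $h$ on representatives of the $\Lambda_m$-orbits of edges. So we may perturb $\psi$ to be rational and non-zero. We may then perturb those values to be rational and pairwise incongruent modulo $\psi(\Lambda_m)$. After scaling, $h$ and $\psi$ are integer-valued and (2) holds.

By (2) and \eqref{lio}, the edges of $g\rho$ have distinct heights. Suppose that $e^+(g)=e^+(g')=(z,x)$ with $g\ne g'$. Then $z=gy=g'y'$, where $(y,x)$ and $(y',x)$ are distinct edges of $\rho$. Put $d=y^{-1}y'$. The edge $(zd,x)$ lies on $g\rho$, and $(zd^{-1},x)$ lies on $g'\rho$. By \eqref{lio} one of them is higher than $(z,x)$, which is a contradiction. The same argument applies to $e^-$.
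\end{proof}

Fix $t\in\Lambda_m$ such that $\psi(t)$ is the positive generator of $\psi(\Lambda_m)$. Call the edges $e^+(g)$ \emph{top edges} and the edges $e^-(g)$ \emph{bottom edges}. Both sets are invariant under $\Lambda_m$.

\begin{lemma}\label{cycles}
The highest edges of any embedded cycle $\gamma$ of $\Gamma$ are top edges, and its lowest edges are bottom edges.
\end{lemma}

\begin{proof}
By \eqref{rankone}, $\gamma=\lambda\rho$ for some $\lambda\in\D(\Lambda)$. By (D1) and (D2) we can clear denominators to obtain
$$a\gamma=b\rho,\qquad 0\ne a\in\D(K)[t^{\pm1}],\quad b\in\D(K)\Lambda .$$
This is an equation in $\D(K)\otimes_{\Q K}C_1(\Gamma;\Q)$. That space is a direct sum of one-dimensional $\D(K)$-spaces, one for each height that occurs. We compare the largest heights at which the two sides are non-zero.

On the left this height is congruent modulo $\psi(t)$ to the largest height in $\gamma$. On the right, $b$ is a $\D(K)$-combination of elements $g$ from distinct cosets $Kg$. By Lemma \ref{heights} the corresponding edges $e^+(g)$ have distinct heights, so the highest of them does not cancel. Hence the highest edges of $\gamma$ lie in the $\Lambda_m$-orbit of a top edge. The argument for the lowest edges is symmetric.
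\end{proof}

\subsection{The kernel is free}

\begin{lemma}\label{Kfree}
The group $K$ is free.
\end{lemma}

\begin{proof}
Let $\ell$ be the largest of the numbers $h(e^+(g))-h(e^-(g))$. For integers $a,b$ with $b-a\ge\ell$, let $\Gamma[a,b]$ consist of all the vertices of $\Gamma$ and the edges with heights in $[a,b]$. Call the stabilizers in $K$ of its components the \emph{slab groups} of $[a,b]$. The graph $K\backslash\Gamma[a,b]$ has finitely many edges. So the slab groups are finitely generated and fall into finitely many $K$-conjugacy classes.

Consider the passage from $\Gamma[a,b]$ to $\Gamma[a,b+1]$. The new edges, if there are any, form one $K$-orbit. If they are top edges, then the ends of each are already joined in $\Gamma[a,b]$ by the rest of a translate of $\rho$. In this case the slab groups do not change.

If they are not top edges, then by Lemma \ref{cycles} none of them lies on an embedded cycle of $\Gamma[a,b+1]$. Contracting the components of $\Gamma[a,b]$ therefore gives a forest, and $K$ acts freely on its edges. By Bass--Serre theory, each new slab group is a free product of a free group and of old slab groups, one from each orbit of the old components that it involves. The passage to $\Gamma[a-1,b]$ is the same, with bottom edges.

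Let $\mathcal P[a,b]$ be the set of non-cyclic, freely indecomposable free factors of the slab groups of $[a,b]$. By Grushko's theorem it consists of finitely many $K$-conjugacy classes of finitely generated groups. By the Kurosh subgroup theorem and the two preceding paragraphs,
$$\mathcal P[a-1,b]=\mathcal P[a,b]=\mathcal P[a,b+1].$$
So this set $\mathcal P$ does not depend on the interval. Since $t$ translates the intervals, $\mathcal P$ is invariant under conjugation by $t$.

Suppose that $P\in\mathcal P$. Some positive power of $t$ fixes the $K$-conjugacy class of $P$. Hence $P$ is normalized by an element $u\in\Lambda_m$ with $\psi(u)\ne0$. Let $\overline P$ and $C$ be the closures of $P$ and $\langle P,u\rangle$ in $U_m$. The homomorphism $\psi$ extends continuously to $U_m\to\Z_p$, so $C/\overline P\cong\Z_p$. As $\overline P\ne1$, the group $C$ is not procyclic. But its open subgroups containing $\overline P$ have unbounded index and a bounded number of generators. This contradicts (P2).

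Thus $\mathcal P$ is empty. Since $\Lambda$ is torsion-free, every slab group is free. For large $j$, let $K_j$ be the stabilizer in $K$ of the component of $\Gamma[-j,j]$ which contains the vertex $1$. Then $K_j$ is a free factor of $K_{j+1}$, and $K=\bigcup K_j$. So $K$ is free.
\end{proof}

\subsection{The proof of Proposition \ref{fp}}
The group $\Lambda_m=K\rtimes\langle t\rangle$ is finitely generated and free-by-cyclic. By a theorem of Feighn and Handel \cite{FH} it has a finite classifying space. So $\Lambda$ is finitely presented. Being torsion-free, it is also of type FP and of cohomological dimension at most $2$ \cite[Chapter VIII]{Brown}.

By \eqref{ore}, the homology of $\Lambda_m$ with coefficients in $\D(\Lambda_m)$ vanishes outside degree $1$. By \eqref{rankone} its dimension in degree $1$ is $[\Lambda:\Lambda_m](n-2)$. The Euler characteristic is multiplicative in the index for torsion-free groups of type FP \cite[IX.6.3]{Brown}. So the rational Betti numbers of $\Lambda$ satisfy
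$$1-b_1(\Lambda)+b_2(\Lambda)=2-n .$$
Moreover $H_1(G;\Q)\to H_1(\Lambda;\Q)$ is an isomorphism.

If $w\notin[F,F]$, then $b_1(\Lambda)=n-1$ and so $b_2(\Lambda)=0$. Otherwise $b_1(\Lambda)=n$ and $b_2(\Lambda)=1$. In that case the class of $w$ in $H_2(G;\Q)$ has non-zero image in $H_2(\Z^n;\Q)$, and hence in $H_2(\Lambda;\Q)$. So in both cases $H_2(G;\Q)\to H_2(\Lambda;\Q)$ is surjective.

The five-term exact sequence now gives $\Q\otimes N/[N,G]=0$. The abelian group $N/[N,G]$ is finitely generated, because $\Lambda$ is finitely presented. So it is finite. \qed

\section{The proofs of Theorems \ref{alg} and \ref{para}}

\subsection{The proof of Theorem \ref{alg}}
If $G$ is residually torsion-free nilpotent, then $G=\Lambda$. Its two-generator subgroups are then free by Lemma \ref{twofree}. So the first assertion follows from Theorem \ref{main}.

The algorithm runs two searches in parallel. The first looks for a witness. It runs through the pairs $(c,U)$, where $U$ is a matrix over $\Z Q_c$ with $n$ rows; a polycyclic presentation of $Q_c$ can be computed from that of $G$. It tests (W1) for $Q_c$, and it uses Theorem BCM to test whether the solutions of $yU=0$ are exactly the multiples of $\partial w$. Such a $U$ exists if and only if $Q_c$ satisfies (W2). By Theorem \ref{main} and Lemma \ref{twofree}, this search stops if and only if $N=1$.

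The second search looks for a rational version of an invisible subgroup in the sense of Levine \cite{Levine}. It seeks elements $g_1,\dots,g_s$ of $G$, not all trivial, and an integer $e\ge1$, together with an expression for each $g_i^e$ as a product of commutators $[u^{-1}g_ju,v]^{\pm1}$ with $u,v\in G$. Each candidate can be checked, since Magnus solved the word problem for one-relator groups \cite{MagnusWP}. If $N\ne1$, then by Proposition \ref{fp} a finite set of normal generators of $N$ will do.

Conversely, suppose that the second search stops. Let $B$ be the normal closure of the $g_i$ in a torsion-free nilpotent quotient $Q$. Then $B/[B,Q]$ is finite. The upper central factors of $Q$ are torsion-free. So if $B\le Z_j(Q)$ with $j\ge1$, then $B\le Z_{j-1}(Q)$. Hence $B=1$. This shows that all the $g_i$ lie in $N$, and $N\ne1$.

Thus exactly one of the two searches stops, and this decides the question. \qed

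\subsection{The proof of Theorem \ref{para}}
Let $d\ge0$ be the greatest common divisor of the exponent sums of $w$. If $d>1$, then $G^{\mathrm{ab}}$ has torsion and $G$ is not parafree.

If $d=0$, then $G^{\mathrm{ab}}\cong\Z^n$. Were $G$ parafree, each map $F/\gamma_c(F)\to G/\gamma_c(G)$ would be a surjection between isomorphic finitely generated nilpotent groups, and hence injective. This would give $w\in\bigcap\gamma_c(F)=1$, which is false.

If $d=1$, then $w$ belongs to a basis of each free nilpotent group $F/\gamma_c(F)$ with $c\ge2$. So $G/\gamma_c(G)$ is free nilpotent of rank $n-1$. Hence $G$ is parafree if and only if it is residually torsion-free nilpotent. Since $w$ is non-degenerate, Theorem \ref{alg} applies.

Presentations with one generator or with trivial relator define cyclic or free groups, and are decided by inspection. \qed

\section{Examples}

\begin{example}
Let $w$ be a positive word whose exponent sums have greatest common divisor $1$. Then $G^{\mathrm{ab}}$ is free abelian. It satisfies (W1), because the exponent vector of a proper non-empty subword is never an integer multiple of that of $w$. So \emph{$G$ is parafree whenever the Fox derivatives of $w$ have no common factor in $\Z[G^{\mathrm{ab}}]$}.

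For instance, two of the derivatives of $a^2b^3c^5$ are $1+a$ and $a^2(1+b+b^2)$. They are coprime, since $a$ and $b$ are independent in $G^{\mathrm{ab}}$. This recovers a known parafree group of Baumslag.
\end{example}

\begin{example}
Let $w=x_1\cdots x_nx_1^{-1}\cdots x_n^{-1}$. It traces a simple closed path in $\Z^n$, and its first and last Fox derivatives are $1-x_2\cdots x_n$ and $x_1\cdots x_{n-1}-1$. So $\Z^n$ is a witness. For even $n$ this reproves the residual torsion-free nilpotence of the orientable surface groups.
\end{example}

\begin{example}
Neither condition on a witness can be dropped. In the two groups below every $Q_c$ is infinite cyclic, generated by $t$.

The trefoil group $\langle a,b\mid a^2b^3=1\rangle$ satisfies (W1), with $a=t^3$ and $b=t^{-2}$. It fails (W2), since both derivatives are divisible by $1-t+t^2$.

The group $\langle a,t\mid a^{-1}[a,t^{-1}at]=1\rangle$ satisfies (W2), since $\partial w=(-1,0)$ over $\Z[t^{\pm1}]$. It fails (W1), since $a$ dies.
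\end{example}

\begin{example}\label{hydra}
The Hydra groups $\langle a,t\mid[a,t,\dots,t]=1\rangle$ with at least two occurrences of $t$ are residually torsion-free nilpotent \cite{BM}, but they have no witness. Indeed, suppose that $Q=G/L$ is one. Then (W1) gives $Q\ne1$ and $\partial w\ne0$, so both $M_Q$ and $I_Q$ have rank one. By \eqref{crowell}, $L/[L,L]$ is a torsion module, and by (W2) it is zero. Since $L$ is free, $L=1$ and $G$ is nilpotent, which is false.
\end{example}

\noindent\textbf{Remark.} Two questions remain. Example \ref{hydra} shows that groups with non-free two-generator subgroups need a different criterion, and we do not have one. Secondly, suppose that all two-generator subgroups are free but $w$ is degenerate. Then the first search of Section 9 still stops exactly when $G$ is residually torsion-free nilpotent. We do not know whether the second search stops in the remaining cases.

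\end{document}
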